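\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\intT}{\int_{\T^d}}
\newcommand{\thetak}{\theta^{\kappa}}
\newcommand{\Ba}{{B^{\log,a}}}

\begin{document}

\title[Logarithmic regularity for transport equations]{Logarithmic regularity for transport equations. A~resolvent approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A bounded scalar transported by a divergence-free $W^{1,p}$ velocity field, $p>1$, retains regularity of logarithmic order. We give a short proof of this fact, in the form stated by Meyer and Seis, without flow estimates, maximal functions, singular integrals or the Littlewood--Paley theorem. High frequencies are measured with the resolvent of the Laplacian, which makes the energy flux explicit, and the flux is summed over all scales by completing a square along the heat flow. The argument is uniform in the diffusivity, includes the endpoint exponent, and also gives the rates in the zero-diffusivity limit.
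\end{abstract}
\maketitle

\section{Introduction}

This note is about the advection equation
\begin{equation}\label{eq:A}
\partial_t\theta+u\cdot\nabla\theta=0
\end{equation}
on the torus $\T^d=[0,2\pi)^d$. Throughout, the velocity field $u$ is divergence-free and belongs to $L^1((0,\infty);W^{1,p}(\T^d))$ with $1<p<\infty$, and the initial datum $\theta_0$ is bounded and has mean zero. By a solution we mean a bounded distributional solution, taken to be weakly continuous in time. DiPerna and Lions \cite{DL} showed that there is exactly one.

Even for smooth data, the solution may leave every Sobolev space of positive order at once \cite{ACM}. What survives is a power of the logarithm of a derivative. This goes back to the flow estimates of Crippa and De Lellis \cite{CDL}. For \eqref{eq:A} it was proved by L\'eger \cite{Leger} for particular powers, and by Bru\`e and Nguyen \cite{BN1} for the sharp one. We give $\T^d$ total measure one and use the norm
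\begin{equation}\label{eq:norm}
\|f\|_\Ba=\Big(\sum_{\eta\in\Z^d}\log^{2a}(1+|\eta|)\,|\widehat f(\eta)|^2\Big)^{1/2}
\end{equation}
on functions of mean zero. It is equivalent to the dyadic Besov norm of Meyer and Seis \cite{MS}, as we recall in Section~\ref{S2}. Our purpose is to give a simple proof of the following estimate.

\begin{theorem}\label{T1}
Suppose that $\frac12\le a\le\frac p2$ and $\theta_0\in\Ba(\T^d)$. Then the solution of \eqref{eq:A} satisfies, for every $t>0$,
\[
\|\theta(t)\|_\Ba\le C\Big(\int_0^t\|\nabla u\|_{L^p}\dd s\Big)^a\|\theta_0\|_{L^\infty}+C\|\theta_0\|_\Ba,
\]
where $C$ depends only on $p$ and $a$. In particular, $\theta\in L^\infty((0,\infty);\Ba(\T^d))$.
\end{theorem}

For $a<p/2$ this is the main result of Meyer and Seis \cite[Theorem~1]{MS}. The endpoint $a=p/2$ is due to Bru\`e and Nguyen \cite{BN1,BN2}.

Each of the earlier proofs rests on an $L^p$ theorem of harmonic analysis. Those in \cite{BN1,BN2} go through Lusin--Lipschitz estimates for the flow, and hence through the maximal function. L\'eger \cite{Leger} and Huysmans and Said \cite{HS} use the multilinear singular integral bounds of \cite{SSS}. Meyer and Seis split a commutator into several frequency interactions and estimate these with square functions and maximal functions. Closest to the present note is the recent heat flow proof of Bru\`e, Colombo, De Philippis and Johansson \cite{BCDJ}. It treats $a=1/2$ on $\R^d$, also for unbounded solutions, by combining the commutator identity of Ambrosio and Trevisan \cite{AT} with the $L^q$ bounds for the heat square function.

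Our proof consists of two computations. The first is that, with $g=(\lambda-\Delta)^{-1}\theta$,
\begin{equation}\label{eq:idea}
\frac12\ddt\sum_{\eta\in\Z^d}\frac{|\eta|^2}{\lambda+|\eta|^2}|\widehat\theta(\eta)|^2
=-\lambda\intT\nabla u:\nabla g\otimes\nabla g\dd x .
\end{equation}
The sum is the energy above frequency $\sqrt\lambda$. Its rate of change contains $\nabla u$ as a pointwise factor, so there is no commutator to decompose. The second is that, for $b\ge0$, $|f|\le1$ and the heat semigroup $P_\tau$, the quantity
\[
\intT (P_\tau b)^p\Big(\frac{4p}{p-1}+(P_\tau f)^2\Big)\dd x
\]
decreases in $\tau$ at least at the rate $\int (P_\tau b)^p|\nabla P_\tau f|^2\dd x$. With $b=|\nabla u|$, this fact and H\"older's inequality allow us to integrate \eqref{eq:idea} in $\lambda$.

Both computations have precedents. The integration by parts behind \eqref{eq:idea} is, for $\lambda=0$, the one used by Lin, Thiffeault and Doering \cite{LTD} for the $H^{-1}$ mixing norm, and \eqref{eq:idea} can also be obtained as the Laplace transform of the Ambrosio--Trevisan identity. The monotone quantity proves a case of the classical Carleson embedding (cf.~\cite{FS}) by the method of Uchiyama's lemma, see \cite{PTW}. The way we move the heat semigroup onto the weight $b$ is familiar from the theory of the $g$-function \cite[Chapter~IV]{Stein}. The plan of summing weighted high-frequency energies to obtain a differential inequality is that of \cite{MS}. Our contribution is to combine these elements so that the harmonic analysis theorems above are no longer needed.

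The same proof applies, with no additional step, to the solution $\thetak$ of the advection-diffusion equation
\begin{equation}\label{eq:AD}
\partial_t\thetak+u\cdot\nabla\thetak=\kappa\Delta\thetak,\qquad\thetak(0)=\theta_0 .
\end{equation}
To state the result, we abbreviate
\[
M(t)=\Big(\int_0^t\|\nabla u\|_{L^p}\dd s\Big)^a\|\theta_0\|_{L^\infty}+\|\theta_0\|_\Ba .
\]

\begin{theorem}\label{T2}
For $a$ and $\theta_0$ as in Theorem~\ref{T1} and all $t,\kappa>0$,
\[
\|\thetak(t)\|_\Ba+\Big(\kappa\int_0^t\|\nabla\thetak\|_\Ba^2\dd s\Big)^{1/2}\le CM(t),
\]
where $C$ depends only on $p$ and $a$.
\end{theorem}

Applying the two computations to $\thetak-\theta$ gives the rate of convergence as $\kappa\to0$, without the optimal transport distances used in \cite{MS}.

\begin{theorem}\label{T3}
For $a$ and $\theta_0$ as in Theorem~\ref{T1} and all $t,\kappa>0$,
\[
\|\thetak(t)-\theta(t)\|_{L^2}+\Big(\kappa\int_0^t\|\nabla\thetak\|_{L^2}^2\dd s\Big)^{1/2}\le\frac{CM(t)}{\log^a\big(2+\frac1{\kappa t}\big)},
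\]
where $C$ depends only on $p$ and $a$.
\end{theorem}

These two statements contain Theorems 2 and 3 of \cite{MS}, where $a<p/2$ is required. At $a=p/2$, the bound on the first term in Theorem~\ref{T2} was obtained in \cite{BN2} with stochastic flows. The endpoint cases of the bound on the second term and of Theorem~\ref{T3} are left open in \cite{MS}, and we do not know of an earlier proof.

\medskip

\emph{Organization of the paper.} Section~\ref{S2} expresses the norm \eqref{eq:norm} through the resolvent and the heat flow, and proves the inequality that controls the flux. Theorems \ref{T1} and \ref{T2} are deduced in Section~\ref{S3}, and Theorem~\ref{T3} in Section~\ref{S4}.

\medskip

\emph{Notation.} We write $A\lesssim B$ for $A\le CB$ with $C=C(p,a)$, and $A\sim B$ if also $B\lesssim A$. Quadratic functionals of vector fields are summed over the components. From now on, $1\le 2a\le p$.

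\section{Resolvent, heat flow and logarithmic Besov space}\label{S2}

With our normalization, $\widehat f(\eta)=\intT e^{-i\eta\cdot x}f\dd x$ and $\|f\|_{L^2}^2=\sum_\eta|\widehat f(\eta)|^2$. The squared norm in \cite{MS} is $\sum_{k\ge1}k^{2a}\sum_\eta|m_k(\eta)\widehat f(\eta)|^2$, where the multipliers $m_k$ are uniformly bounded, are supported in $\{2^{k-2}\le|\eta|\le2^k\}$, and add up to one on $\Z^d\setminus\{0\}$. At each $\eta\ne0$ at most three of them are nonzero, and these have $k$ comparable to $\log(1+|\eta|)$. That norm is therefore equivalent to \eqref{eq:norm}. Passing to the conventions of \cite{MS} only lets the constants depend on $d$ and on the choice of the $m_k$.

The heat semigroup $P_\tau=e^{\tau\Delta}$, $\tau>0$, is the convolution with a smooth, positive, even kernel of mass one. Hence it is symmetric, commutes with derivatives, contracts every $L^q$, and satisfies $|P_\tau F|^2\le P_\tau(|F|^2)$. For $\lambda\ge1$ we introduce the resolvent
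\begin{equation}\label{eq:res}
R_\lambda=(\lambda-\Delta)^{-1}=2\int_0^\infty e^{-2\lambda\tau}P_{2\tau}\dd\tau
\end{equation}
and the high-frequency energy
\begin{equation}\label{eq:E}
E_\lambda(f)=\intT f\,(f-\lambda R_\lambda f)\dd x=\sum_{\eta\in\Z^d}\frac{|\eta|^2}{\lambda+|\eta|^2}|\widehat f(\eta)|^2 .
\end{equation}
Our logarithmic weight is $L(z)=1+\max\{\log z,0\}$. It is nondecreasing and satisfies $L(zr)\le L(z)L(r)$ for $z,r>0$. On $[1,\infty)$ we use the measure
\[
\mathrm{d}\nu(\lambda)=L(\lambda)^{2a-1}\frac{\mathrm{d}\lambda}{\lambda},\qquad\text{for which}\qquad\nu([1,z])=\frac{L(z)^{2a}-1}{2a}.
\]

\begin{lemma}\label{L1}
For every smooth $f$,
\[
\int_1^\infty E_\lambda(f)\dd\nu(\lambda)\sim\|f\|_\Ba^2\sim\int_0^\infty L(1/\tau)^{2a}\|\nabla P_\tau f\|_{L^2}^2\dd\tau .
\]
\end{lemma}

\begin{proof}
By Parseval's identity it suffices to show that, in both integrals, the coefficient of $|\widehat f(\eta)|^2$ is comparable to $L(z)^{2a}$, where $z=|\eta|^2\ge1$. Since $\frac z{\lambda+z}\sim\min\{1,\frac z\lambda\}$, the first coefficient is comparable to
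\[
\nu([1,z])+\int_1^\infty L(zr)^{2a-1}\frac{\mathrm{d}r}{r^2}\sim \big(L(z)^{2a}-1\big)+L(z)^{2a-1}\sim L(z)^{2a}.
\]
The second is
\[
\int_0^\infty L(1/\tau)^{2a}ze^{-2z\tau}\dd\tau=\int_0^\infty L(z/r)^{2a}e^{-2r}\dd r\sim L(z)^{2a},
\]
because $L(z/r)\le L(z)L(1/r)$ for all $r$, and $L(z/r)\ge L(z)$ for $r\le1$.
\end{proof}

The next lemma is the Carleson embedding mentioned in the introduction. It is the only place where $p>1$ is needed.

\begin{lemma}\label{L2}
For $f\in L^\infty(\T^d)$ and $0\le b\in L^p(\T^d)$,
\[
\int_0^\infty\intT(P_\tau b)^p\,|\nabla P_\tau f|^2\dd x\dd\tau\le\frac{5p-1}{p-1}\,\|b\|_{L^p}^p\|f\|_{L^\infty}^2 .
\]
\end{lemma}

\begin{proof}
We may assume that $\|f\|_{L^\infty}=1$ and $b\not\equiv0$. For $\tau>0$ the functions $w=P_\tau b$ and $v=P_\tau f$ are smooth, with $w>0$ and $|v|\le1$. Set
\[
H(\tau)=\intT w^p(c+v^2)\dd x,\qquad c=\frac{4p}{p-1},
\]
so that $0\le H\le(c+1)\|b\|_{L^p}^p$. The heat equation and an integration by parts give
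\[
-H'=\intT\Big(p(p-1)(c+v^2)w^{p-2}|\nabla w|^2+4p\,v\,w^{p-1}\nabla w\cdot\nabla v+2w^p|\nabla v|^2\Big)\dd x .
\]
Since $p(p-1)c=4p^2\ge4p^2v^2$, we can complete the square:
\[
-H'\ge\intT w^{p-2}\,|2pv\nabla w+w\nabla v|^2\dd x+\intT w^p|\nabla v|^2\dd x .
\]
We drop the first integral and integrate in $\tau$.
\end{proof}

We now bound the integral over all scales of the right-hand side of \eqref{eq:idea}.

\begin{proposition}\label{P1}
For smooth $f$ and $0\le b\in L^p(\T^d)$,
\[
\int_1^\infty\lambda\intT b\,|\nabla R_\lambda f|^2\dd x\dd\nu(\lambda)\lesssim\|b\|_{L^p}\|f\|_{L^\infty}^{1/a}\|f\|_\Ba^{2-1/a}.
\]
\end{proposition}

\begin{proof}
By \eqref{eq:res}, the Cauchy--Schwarz inequality and $\nabla P_{2\tau}f=P_\tau\nabla P_\tau f$,
\begin{align*}
|\nabla R_\lambda f|^2&\le4\Big(\int_0^\infty e^{-2\lambda\tau}\frac{\mathrm{d}\tau}{\sqrt\tau}\Big)\Big(\int_0^\infty e^{-2\lambda\tau}\sqrt\tau\,|\nabla P_{2\tau}f|^2\dd\tau\Big)\\
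&\lesssim\int_0^\infty e^{-2\lambda\tau}\sqrt{\tau/\lambda}\;P_\tau\big(|\nabla P_\tau f|^2\big)\dd\tau .
\end{align*}
We multiply by $\lambda b$, integrate in $x$ and $\lambda$, and move the outer $P_\tau$ onto $b$. With the substitution $r=\lambda\tau$, the integral in $\lambda$ is
\[
\int_1^\infty L(\lambda)^{2a-1}e^{-2\lambda\tau}\sqrt{\tau/\lambda}\dd\lambda
=\int_\tau^\infty L(r/\tau)^{2a-1}e^{-2r}\frac{\mathrm{d}r}{\sqrt r}\lesssim L(1/\tau)^{2a-1}.
\]
In terms of the measure $\mathrm{d}\mu=|\nabla P_\tau f|^2\dd x\dd\tau$ on $\T^d\times(0,\infty)$, the quantity to be estimated is thus at most a constant times
\[
\int P_\tau b\;L(1/\tau)^{2a-1}\dd\mu
\le\Big(\int(P_\tau b)^p\dd\mu\Big)^{\frac1p}\Big(\int L(1/\tau)^{2a}\dd\mu\Big)^{1-\frac1{2a}}\Big(\int1\dd\mu\Big)^{\frac1{2a}-\frac1p}.
\]
This is H\"older's inequality: the three powers add up to one, and they are nonnegative exactly when $1\le2a\le p$. A factor with power zero is omitted. The first integral on the right is $\lesssim\|b\|_{L^p}^p\|f\|_{L^\infty}^2$ by Lemma~\ref{L2}. The second is $\lesssim\|f\|_\Ba^2$ by Lemma~\ref{L1}. The third equals $\frac12\sum_{\eta\ne0}|\widehat f(\eta)|^2\le\|f\|_{L^\infty}^2$.
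\end{proof}

\section{Energy estimates. Proofs of Theorems \ref{T1} and \ref{T2}}\label{S3}

We regard \eqref{eq:A} as the case $\kappa=0$ of \eqref{eq:AD}, and omit the superscript $\kappa$ in this section. The advection term is handled by the following identity.

\begin{lemma}\label{L3}
Let $u$ be smooth and divergence-free, let $f$ be smooth, and put $g=R_\lambda f$. Then
\[
\intT g\;u\cdot\nabla f\dd x=-\intT\nabla u:\nabla g\otimes\nabla g\dd x .
\]
\end{lemma}

\begin{proof}
We have $f=\lambda g-\Delta g$, and both $u\cdot\nabla(g^2)$ and $u\cdot\nabla(|\nabla g|^2)$ have integral zero. Integrating by parts twice,
\[
\intT g\;u\cdot\nabla f\dd x=-\intT f\;u\cdot\nabla g\dd x=\intT\Delta g\;u\cdot\nabla g\dd x=-\sum_{i,j}\intT\partial_iu_j\,\partial_ig\,\partial_jg\dd x .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems \ref{T1} and \ref{T2}]
\emph{Smooth data.} Let $\kappa\ge0$, and suppose first that $u$ and $\theta_0$ are smooth. Then $\theta$ is smooth, and $\|\theta(t)\|_{L^\infty}\le\|\theta_0\|_{L^\infty}$ by the maximum principle. We test the equation with $\theta-\lambda g$, where $g=R_\lambda\theta$. By \eqref{eq:E}, Lemma~\ref{L3} and $\intT\theta\,u\cdot\nabla\theta\dd x=0$,
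\begin{equation}\label{eq:balance}
\frac12\ddt E_\lambda(\theta)+\kappa E_\lambda(\nabla\theta)=-\lambda\intT\nabla u:\nabla g\otimes\nabla g\dd x .
\end{equation}
Each term is $O(1/\lambda)$, locally uniformly in time, so we may integrate \eqref{eq:balance} against $\nu$. By Lemma~\ref{L1},
\begin{align*}
Y(t)&:=\int_1^\infty\Big(E_\lambda(\theta(t))+2\kappa\int_0^tE_\lambda(\nabla\theta)\dd s\Big)\dd\nu(\lambda)\\
&\;\sim\|\theta(t)\|_\Ba^2+\kappa\int_0^t\|\nabla\theta\|_\Ba^2\dd s,
\end{align*}
and Proposition~\ref{P1} with $b=|\nabla u|$ and $f=\theta$ gives
\[
Y'\lesssim\|\nabla u\|_{L^p}\|\theta_0\|_{L^\infty}^{1/a}\,Y^{1-\frac1{2a}} .
\]
We divide by $(Y+\varepsilon)^{1-\frac1{2a}}$, integrate in time and let $\varepsilon\to0$. The result is
\[
Y(t)^{\frac1{2a}}\le Y(0)^{\frac1{2a}}+C\|\theta_0\|_{L^\infty}^{1/a}\int_0^t\|\nabla u\|_{L^p}\dd s .
\]
Raising this to the power $a$ yields $Y(t)^{1/2}\lesssim M(t)$, which is the assertion of both theorems.

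\medskip

\emph{Approximation.} Here we use our one external result, the uniqueness theorem of DiPerna and Lions: for $\kappa\ge0$ and divergence-free $u\in L^1((0,\infty);W^{1,1}(\T^d))$, equation \eqref{eq:AD} has at most one bounded distributional solution with a given initial datum. For $\kappa=0$ see \cite{DL}. The same proof covers $\kappa>0$, because the Laplacian commutes with mollification and has the good sign in the $L^2$ estimate; see also \cite{BCC}.

By mollification, choose smooth divergence-free fields $u^n\to u$ in $L^1((0,\infty);W^{1,p}(\T^d))$. Let $\theta^n$ be the corresponding solutions with data $\theta_0^n=P_{1/n}\theta_0$. The $L^\infty$ and $\Ba$ norms of these data do not exceed those of $\theta_0$. The $\theta^n$ are uniformly bounded, and every weak-$*$ limit point solves \eqref{eq:AD}, so $\theta^n\to\theta$ weakly-$*$ in $L^\infty((0,\infty)\times\T^d)$. Passing to the limit in
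\[
\widehat{\theta^n}(t,\eta)=\widehat{\theta_0^n}(\eta)-\int_0^t\Big(i\eta\cdot\widehat{u^n\theta^n}(s,\eta)+\kappa|\eta|^2\,\widehat{\theta^n}(s,\eta)\Big)\dd s
\]
shows that $\widehat{\theta^n}(t,\eta)\to\widehat\theta(t,\eta)$ for every $t$ and $\eta$. By Fatou's lemma, the estimates for $\theta^n$ carry over to $\theta$.
\end{proof}

\section{Rates for vanishing diffusivity. Proof of Theorem \ref{T3}}\label{S4}

The high frequencies of $\thetak-\theta$ are controlled by Theorems \ref{T1} and \ref{T2}. For the low frequencies we use Lemma~\ref{L3} and average over the cut-off $\lambda$. A similar averaging over scales underlies the stability estimates of \cite{HS}.

\begin{proof}[Proof of Theorem \ref{T3}]
By the approximation argument above, we may assume that $u$ and $\theta_0$ are smooth. Fix $t$ and write $M=M(t)$. Since $\theta_0$ has mean zero, $\|\theta_0\|_{L^2}\lesssim M$. For all $\kappa\ge0$ and $s\ge0$ we have the energy balance
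\[
\|\thetak(s)\|_{L^2}^2+2\kappa\int_0^s\|\nabla\thetak\|_{L^2}^2\dd r=\|\theta_0\|_{L^2}^2 ,
\]
which proves the theorem when $\kappa t\ge1/4$. Otherwise we set $\Lambda=(\kappa t)^{-1/2}\ge2$, so that $\log\Lambda\sim\log(2+\frac1{\kappa t})$ and
\begin{equation}\label{eq:small}
\kappa t\Lambda\|\theta_0\|_{L^2}^2\lesssim\frac{M^2}{\Lambda}\lesssim\frac{M^2}{\log^{2a}\Lambda}.
\end{equation}

\medskip

\emph{Estimate of the dissipation.} Separating the modes with $|\eta|^2\le\Lambda$ from the others, we obtain from \eqref{eq:small} and Theorem~\ref{T2} that
\[
\kappa\int_0^t\|\nabla\thetak\|_{L^2}^2\dd s\lesssim\kappa t\Lambda\|\theta_0\|_{L^2}^2+\frac{\kappa}{\log^{2a}\Lambda}\int_0^t\|\nabla\thetak\|_\Ba^2\dd s\lesssim\frac{M^2}{\log^{2a}\Lambda}.
\]

\medskip

\emph{Estimate of the difference.} The function $\sigma=\thetak-\theta$ vanishes initially and solves $\partial_t\sigma+u\cdot\nabla\sigma=\kappa\Delta\thetak$. On $[0,t]$ it satisfies $\|\sigma\|_{L^\infty}\le2\|\theta_0\|_{L^\infty}$ and, by Theorems \ref{T1} and \ref{T2}, $\|\sigma\|_\Ba\lesssim M$. Testing with $g=R_\lambda\sigma$ and using Lemma~\ref{L3}, we find
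\[
\frac12\ddt\intT\sigma g\dd x=\intT\nabla u:\nabla g\otimes\nabla g\dd x+\kappa\intT\thetak\Delta g\dd x .
\]
The last term is at most $2\kappa\|\theta_0\|_{L^2}^2$, because $\|\Delta g\|_{L^2}\le\|\sigma\|_{L^2}\le2\|\theta_0\|_{L^2}$. Since $\|\sigma\|_{L^2}^2=E_\lambda(\sigma)+\lambda\intT\sigma g\dd x$, it follows for $1\le\lambda\le\Lambda$ that
\[
\|\sigma(t)\|_{L^2}^2\le E_\lambda(\sigma(t))+2\int_0^t\lambda\intT|\nabla u|\,|\nabla R_\lambda\sigma|^2\dd x\dd s+4\kappa t\Lambda\|\theta_0\|_{L^2}^2 .
\]
We average over $\lambda\in[1,\Lambda]$ with respect to $\nu$, noting that $\nu([1,\Lambda])\sim\log^{2a}\Lambda$. Lemma~\ref{L1}, Proposition~\ref{P1} and \eqref{eq:small}, applied to the three terms in this order, give
\[
\|\sigma(t)\|_{L^2}^2\lesssim\frac1{\log^{2a}\Lambda}\Big(M^2+M^{2-1/a}\,\|\theta_0\|_{L^\infty}^{1/a}\int_0^t\|\nabla u\|_{L^p}\dd s\Big).
\]
By the definition of $M$, the bracket is at most $2M^2$.
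\end{proof}

\end{document}
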